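\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm, right=3.2cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariant graphs and Floquet theory]{Invariant graphs and absolutely continuous spectrum: a proof by Floquet theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


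\begin{abstract}
A theorem of Avila, Khanin and Leguil says that the Schr\"odinger operator attached to an analytic invariant curve of a twist map has absolutely continuous and homogeneous spectrum near its right edge. We derive it from Floquet theory and one lemma on subharmonic functions, without almost reducibility, Aubry duality or KAM theory. As in the original proof, the dynamics on the curve is analytically conjugate to a Brjuno rotation. An appendix shows that the theorem is false without this conjugacy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\T:=\R/\Z$ and let $f=F'$, where $F\colon\T\to\R$ is analytic. The orbits of the twist map
$$
\psi_f\colon \T\times\R\to\T\times\R,\qquad (\varphi,r)\mapsto(\varphi+r+f(\varphi),\,r+f(\varphi))
$$
correspond to the critical points of the action $\sum_n \frac12(x_{n+1}-x_n)^2+F(x_n)$. Along an orbit $(\varphi_n,r_n)_{n\in\Z}$, the Hessian of the action is $-\cH$, where
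\begin{equation}\label{def H}
(\cH u)_n:=u_{n+1}+u_{n-1}+V_0(\varphi_n)u_n,\qquad V_0:=-f'-2.
\end{equation}
Avila, Khanin and Leguil \cite{AKL} found that an invariant curve determines the spectral type of $\cH$ near the energy $0$, however large $f$ is. The purpose of this paper is to give an elementary proof of their result.

\medskip
\noindent\textbf{Main Theorem.} Suppose that the orbit lies on an analytic invariant graph, on which $\psi_f$ is analytically conjugate to a rotation by a Brjuno number. Then $0$ is the maximum of the spectrum of $\cH$, and near $0$ the spectrum is purely absolutely continuous and homogeneous.
\medskip

The precise statement is in Section \ref{sec main}. In \cite{AKL} the conjugacy is used throughout, but it is attributed to Yoccoz's theorem instead of being listed as a hypothesis. That theorem does not cover all Brjuno numbers, and we show that the hypothesis cannot be omitted; see Remark \ref{rem conj}.

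The proof in \cite{AKL} reduces the Schr\"odinger cocycle at $E=0$ to a constant, and conjugates the nearby cocycles to Schr\"odinger cocycles with small potentials. It then relies on Avila's global theory \cite{Aglobal}, the openness of almost reducibility \cite{Aarac}, almost localization and quantitative duality \cite{AJ}, the analysis of resonances in \cite{Aac}, and the gap estimates of \cite{LYZZ}. Almost reducibility can now be obtained in other ways (see \cite{Aarc} and the recent preprints \cite{IM,WY}). In the proofs known to us, it is still followed by a quantitative study of resonances.

We do not conjugate the cocycle at all. We replace the rotation number by a convergent $p/q$, and prove one estimate on the monodromy matrix $M$ of the resulting periodic operator. If $L>0$ is its Lyapunov exponent, then
\begin{equation}\label{intro bound}
\|M\|\le C\,\frac{\sinh qL}{L}
\end{equation}
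for all phases in a complex strip, where $C$ and the strip do not depend on $q$. At real phases, \eqref{intro bound} shows that the spectral gaps are far apart. At complex phases, by Jensen's formula, it shows that they are exponentially small. Both homogeneity and absolute continuity follow from these two facts.

The closest earlier argument is the Brownian motion lemma in Avila's proof of the almost reducibility conjecture \cite[Section 4]{Aarc}. From it we take the idea of bounding a subharmonic function by spreading its minimum on each horizontal line along an orbit of the rotation. In \cite{Aarc} this requires an a priori bound, which comes from \cite{Aglobal} and from estimates of Bourgain and Jitomirskaya. For the monodromy matrix the a priori bound is trivial, and Carleman's convexity method gives a uniform constant under the Brjuno condition.

Several other steps have known models. The near constancy of the trace is the generalized Chambers formula used in \cite{Aarac,Aglobal}. Gap labels are interpreted as winding numbers as in \cite{JM}. Homogeneity is deduced from the sizes and distances of the gaps as in \cite{DGL,LYZZ}. The principle that reflectionless operators with homogeneous spectrum are absolutely continuous is from \cite{SY,PR}; we prove directly the quantitative form that we need. For limit-periodic operators, periodic approximants are used in a similar way in \cite{FL,GS}.

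\section{Twist maps and Schr\"odinger operators}

\subsection{Invariant graphs and positive solutions}

Let $\Gamma$ be the graph of $\gamma\in C^\omega(\T,\R)$, and set $g:=\id+\gamma+f\colon\R\to\R$. The graph is invariant under $\psi_f$ if and only if $\gamma\circ g=g-\id$. In this case $g$ is the lift of an analytic circle diffeomorphism, $g^{-1}=\id-\gamma$, and
\begin{equation}\label{f g}
f=g+g^{-1}-2\,\id.
\end{equation}
Conversely, for any such lift $g$, formula \eqref{f g} defines a function $f$ of zero mean, and the graph of $\id-g^{-1}$ is invariant under $\psi_f$. These identities, and the positive solution below, appear in \cite{AKL}.

Fix $\varphi_0$, let $\varphi_n:=g^n(\varphi_0)$, and let $\Sigma$ be the spectrum of the operator \eqref{def H} on $\ell^2(\Z)$. We will use Schnol's lemma: if $\cH u=Eu$ has a nonzero solution with $|u_n|\le e^{o(|n|)}$, then $E\in\Sigma$.

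\begin{lemma}\label{lemma edge}
The positive sequence $h_n:=(g^n)'(\varphi_0)$ solves $\cH h=0$. If the rotation number of $g$ is irrational, then $\max\Sigma=0$.
\end{lemma}

\begin{proof}
By \eqref{f g}, $g^{n+1}+g^{n-1}-2g^n=f\circ g^n$. Differentiating gives $\cH h=0$. Hence, for finitely supported $u$,
$$
(\cH u,u)=-\sum_n h_nh_{n+1}\Big|\frac{u_{n+1}}{h_{n+1}}-\frac{u_n}{h_n}\Big|^2\le0,
$$
so $\Sigma\subset(-\infty,0]$. By unique ergodicity, $\frac1n\log(g^n)'$ converges uniformly to a constant as $n\to\pm\infty$. The constant is zero because $(g^n)'$ has mean one. Schnol's lemma gives $0\in\Sigma$.
\end{proof}

\subsection{Periodic Schr\"odinger operators}\label{subs floquet}

Consider a Schr\"odinger operator on $\ell^2(\Z)$ with a real $q$-periodic potential $(v_n)$. For $E\in\C$, its monodromy matrices are
$$
M_n:=S(E-v_{n+q-1})\cdots S(E-v_n),\qquad S(a):=\begin{pmatrix}a&-1\\1&0\end{pmatrix}.
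$$
They have the same eigenvalues $\lambda^{\pm1}$, and we write $|\lambda|=e^{qL(E)}\ge1$. Let $\mu_n$ be the spectral measure of the basis vector $e_n$, and set
$$
G_n(E):=\int\frac{d\mu_n(t)}{t-E},\qquad N(t):=\frac1q\sum_{n=0}^{q-1}\mu_n(-\infty,t].
$$
We need three classical facts; see \cite[Chapter 7]{Teschl} and \cite{DS}.

\begin{itemize}
\item[(F1)] The spectrum is a finite union of intervals. It is the support of $dN$ and the zero set of the continuous function $L$. Moreover $L(E)=\int\log|E-t|\,dN(t)$.
\item[(F2)] Off the spectrum, $G_n=\pm(M_n)_{12}/(\lambda-\lambda^{-1})$. The measure $\mu_n$ is absolutely continuous, and $G_n(E+i0)=i\pi\,d\mu_n/dE\ne0$ almost everywhere on the spectrum.
\item[(F3)] Lift the action of $S(a)$ on the circle of directions $\R/\pi\Z$ to $\R$, continuously in $a\in\R$. For real $E$, the average increment of the angle under $S(E-v_0),S(E-v_1),\dots$ is $-\pi N(E)$ modulo $\pi$. Off the spectrum, $N(E)\in\frac1q\Z$.
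\end{itemize}

\section{Main Theorem}\label{sec main}

An irrational number $\alpha$, with convergents $p_n/q_n$, is a \textit{Brjuno number} if
\begin{equation}\label{brjuno}
\sum_{n\ge0}\frac{\log q_{n+1}}{q_n}<\infty.
\end{equation}

\begin{thmh}
Let $\Gamma$ be an analytic invariant graph of $\psi_f$ with Brjuno rotation number $\alpha$, and let $\phi$ be an analytic circle diffeomorphism such that
\begin{equation}\label{conj}
g(\phi(x))=\phi(x+\alpha).
\end{equation}
There exists $\varepsilon_0>0$ such that, for every orbit on $\Gamma$:
\begin{enumerate}
\item $\max\Sigma=0$; in particular, the spectral projection of $\cH$ on $[-\varepsilon_0,0]$ is nonzero;
\item all spectral measures of $\cH$ are absolutely continuous on $[-\varepsilon_0,0]$;
\item $|\Sigma\cap(E-\varepsilon,E+\varepsilon)|>\varepsilon/2$ for all $E\in\Sigma\cap[-\varepsilon_0,0]$ and $0<\varepsilon\le\varepsilon_0$.
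\end{enumerate}
\end{thmh}

In \cite{AKL}, item (3) is stated for $\varepsilon<|E|$, with some $\kappa>0$ in place of $1/2$. Our proof also shows that, on $[-\varepsilon_0,0]$, the spectral measure of each $e_n$ has a density in $L^\nu$ for every $\nu<2$.

\begin{remark}\label{rem conj}
By Yoccoz's theorems \cite{Yoccoz}, the conjugacy \eqref{conj} exists automatically if $\alpha$ satisfies his condition (H), and in particular if $\alpha$ is Diophantine. It also exists if $\alpha$ is Brjuno and $g$ is close enough to a rotation. However, (H) is strictly stronger than \eqref{brjuno} (see also \cite{EFK}), and every analytic circle diffeomorphism occurs as a map $g$. For the remaining Brjuno numbers, \eqref{conj} is therefore an assumption, in \cite{AKL} as well as here.

It is a necessary one. Appendix \ref{app} gives an analytic invariant graph with Brjuno rotation number for which item (3) fails, even in the weaker form stated in \cite{AKL}. Item (1) does not need \eqref{conj}. We do not know whether item (2) does. The appendix is not used in the proof of the Main Theorem.
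\end{remark}

\section{Invariant curves \& periodic approximation}

\subsection{A bound for subharmonic functions}

\begin{lemma}\label{lemma sub}
Let $\alpha$ be a Brjuno number, $b>0$ and $0<s<1/2$. There is a constant $C$ with the following property. Let $p/q$ be any convergent of $\alpha$, and let $v$ be a smooth, $1$-periodic, subharmonic function on $\{|\Im z|<3s\}$ such that, for all $z$,
$$
|v(z+p/q)-v(z)|\le b,\qquad \min_{j\in\Z}v(z+jp/q)\le0.
$$
Then $v\le C$ on $\{|\Im z|\le s\}$.
\end{lemma}

\begin{proof}
Write $q=q_m$, $w:=\max(v,0)$ and $J(y):=\int_0^1w(x+iy)^2\,dx$. The hypotheses give $w\le bq_m$, so $J\le b^2q_m^2$. The function $w^2$ is locally $C^{1,1}$ and $\Delta (w^2)\ge2|\nabla w|^2$. Thus $J$ is convex, and
$$
J''(y)\ge2\int_0^1|\partial_xw(x+iy)|^2\,dx\quad\text{for almost every }y.
$$

Let $n\le m$. Each horizontal line contains a zero $z$ of $w$, and $w\le bq_n$ at the points $z+jp/q$, $0\le j<q_n$. Since $|p/q-p_n/q_n|\le q_n^{-2}$, these points cut the line (mod $1$) into arcs of length at most $3/q_n$. Wirtinger's inequality for $\max(w-bq_n,0)$ on each arc gives $\|\partial_xw\|_{L^2}\ge q_n(\sqrt J-bq_n)$. Therefore
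\begin{equation}\label{ode}
J''\ge(q_n/2)^2J\qquad\text{wherever}\qquad J\ge4b^2q_n^2.
\end{equation}

Suppose that $J(y)\ge4b^2q_n^2$, and move from $y$ in a direction in which $J$ does not decrease. By \eqref{ode}, at distance $\tau$ we have $J\ge4b^2q_n^2\cosh(q_n\tau/2)$. This exceeds $4b^2q_{n+1}^2$ for
$$
\tau=\tau_n:=\frac{4\log(2q_{n+1})}{q_n}.
$$
By \eqref{brjuno} we can fix $n_0$ with $\sum_{n\ge n_0}\tau_n<s$. If $J(y)\ge4b^2q_{n_0}^2$ for some $|y|\le2s$, then $m>n_0$, and successive moves lead to a point of $(-3s,3s)$ where $J\ge4b^2q_m^2$. This is impossible. So $J\le4b^2q_{n_0}^2$ on $[-2s,2s]$, and the mean value inequality for $w^2$ on disks of radius $s$ concludes the proof.
\end{proof}

The second hypothesis of Lemma \ref{lemma sub} will come from linear algebra. We use the Hilbert--Schmidt norm on matrices.

\begin{lemma}\label{lemma cyclic}
Let $B_0,\dots,B_{q-1}\in\mathrm{SL}(2,\C)$ have norms at most $K$, and let $e^\ell$ be the spectral radius of $B_{q-1}\cdots B_0$. Then some cyclic permutation of this product has norm at most $C(K)\,qe^\ell/(1+\ell)$.
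\end{lemma}

\begin{proof}
Extend $(B_j)$ periodically. Let $u_0$ be an eigenvector of the product for an eigenvalue of modulus $e^\ell$, and let $u_{j+1}:=B_ju_j$. The sequence $|u_j|e^{-j\ell/q}$ is $q$-periodic. After a cyclic permutation, we may assume that its minimum is $|u_0|=1$. In the $\mathrm{SU}(2)$ frames with first vectors $u_j/|u_j|$, the matrix $B_j$ is upper triangular, with first diagonal entry $|u_{j+1}|/|u_j|$ and corner entry $c_j$, where $|c_j|\le K$. The product has diagonal entries $e^{\pm\ell}$, and its corner entry satisfies
$$
\Big|\sum_{j=0}^{q-1}\frac{c_j\,e^\ell}{|u_j||u_{j+1}|}\Big|\le Ke^\ell\sum_{j=0}^{q-1}e^{-2j\ell/q}.
$$
Since $\ell\le q\log K$, the claim follows.
\end{proof}

\subsection{The monodromy matrix}\label{subs mono}

We now assume the hypotheses of the Main Theorem, and set $V:=V_0\circ\phi$ and $x_0:=\phi^{-1}(\varphi_0)$. The potential of $\cH$ is then $V(x_0+n\alpha)$. Fix $0<s<1/2$ such that $V$, $\phi'$ and $1/\phi'$ are holomorphic near the strip $\{|\Im z|\le4s\}$.

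By Lemma \ref{lemma edge} and analytic continuation, for $z$ in this strip the sequence $h_n=\phi'(z+n\alpha)$ solves $u_{n+1}+u_{n-1}+V(z+n\alpha)u_n=0$. A second solution, with Wronskian one, is $h_n\sum_{0\le j<n}(h_jh_{j+1})^{-1}$. Hence the transfer matrices at $E=0$ grow at most linearly, uniformly in the strip. In particular, for some $n_1$,
\begin{equation}\label{growth}
\sup_{|\Im z|\le4s}\big\|S\big(E-V(z+(n_1-1)\omega)\big)\cdots S\big(E-V(z)\big)\big\|<e^{sn_1}
\end{equation}
when $(\omega,E)=(\alpha,0)$. By continuity, there is $0<R\le1/2$ such that \eqref{growth} holds for all real $\omega$ near $\alpha$ and all complex $E$ with $|E|\le3R$. The invariant curve will not be used again.

From now on $p/q$ is a convergent of $\alpha$ with $q$ large, and $|E|\le3R$. Positive constants $c,C$ do not depend on $q$, $E$ or $x_0$. Let $H_q$ be the operator with potential $V(x_0+np/q)$, let $\Sigma_q$ be its spectrum, and let $L,N,G_n,\mu_n$ be the objects associated with $H_q$ in Subsection \ref{subs floquet}. Set
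$$
A(z):=S(E-V(z)),\qquad M(z):=A(z+(q-1)p/q)\cdots A(z).
$$
Then $M_n=M(x_0+np/q)$, and
\begin{equation}\label{covariance}
M(z+p/q)=A(z)M(z)A(z)^{-1}.
\end{equation}
Let $e^{\ell(z)}$ be the spectral radius of $M(z)$, and let $\ell:=\ell(x_0)=qL(E)$.

\begin{prop}\label{prop mono}
We have
\begin{equation}\label{chambers}
|\ell(z)-\ell|\le e^{-2sq},\qquad |\Im z|\le3s.
\end{equation}
Moreover, if $L(E)>0$, then
\begin{equation}\label{key}
\|M(z)\|\le C\,\frac{\sinh\ell}{L(E)},\qquad|\Im z|\le s.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{covariance}, the function $t:=\tr M$ is $1/q$-periodic. By \eqref{growth}, it is bounded by $Ce^{sq}$ for $|\Im z|\le4s$. Its Fourier series then shows that it is within $Ce^{(1-2\pi)sq}$ of its mean for $|\Im z|\le3s$. Since $4\cosh\ell(z)=|t(z)-2|+|t(z)+2|$, we get
$$
|\ell(z)-\ell|^2\le2|\cosh\ell(z)-\cosh\ell|\le|t(z)-t(x_0)|\le Ce^{-5sq}.
$$
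This proves \eqref{chambers}. Now consider the smooth subharmonic function
$$
v(z):=\log\|M(z)\|-\log\frac{C_1qe^\ell}{1+\ell}.
$$
By \eqref{covariance}, $|v(z+p/q)-v(z)|\le2\log\|A(z)\|\le C$. If the constant $C_1$ is large, then $\min_jv(z+jp/q)\le0$, by Lemma \ref{lemma cyclic} and \eqref{chambers}. Lemma \ref{lemma sub} gives $\|M(z)\|\le Cqe^\ell/(1+\ell)$ for $|\Im z|\le s$. Finally, $\ell e^\ell/(1+\ell)\le2\sinh\ell$.
\end{proof}

\subsection{Spectral gaps of the periodic operators}

We call \textit{gaps} the components of $(-2R,2R)\setminus\Sigma_q$. On each gap, $N\equiv kp/q$ mod $1$ for a unique integer $k\in(-q/2,q/2]$, its \textit{label}. Distinct gaps have distinct labels. Indeed, they carry distinct values of $N$, and the values $0$ and $1$ cannot both occur, because $\|H_q\|\ge\|H_qe_0\|\ge\sqrt2>2R$. We write $U_k$ for the gap with label $k$, when there is one.

\begin{prop}\label{prop gaps}
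For distinct gaps $U_k$ and $U_l$,
\begin{equation}\label{separation}
\dist(U_k,U_l)\ge ce^{-s\max(|k|,|l|)}.
\end{equation}
For every gap $U_k$,
\begin{equation}\label{decay}
|U_k|\le Ce^{-2s|k|}.
\end{equation}
\end{prop}

\begin{proof}[Proof of \eqref{separation}]
Since $|\lambda-\lambda^{-1}|\ge2\sinh\ell$, (F2) and \eqref{key} give $|G_n|\le C/L$ off $\Sigma_q$. By (F1), $|\nabla L|=|\frac1q\sum_{n=0}^{q-1}G_n|$, so $|\nabla(L^2)|\le C$ there. For $E\in\Sigma_q\cap[-2R,2R]$ and $0<\varepsilon\le R$, it follows that
$$
C\sqrt\varepsilon\ge L(E+i\varepsilon)-L(E)=\frac12\int\log\Big(1+\frac{\varepsilon^2}{(E-t)^2}\Big)dN(t)\ge\frac{\log2}2\big(N(E+\varepsilon)-N(E-\varepsilon)\big).
$$
So $N$ is $1/2$-H\"older on $[-2R,2R]$, uniformly in $q$. With $j:=k-l$ and $|\cdot|_\T:=\dist(\cdot,\Z)$, this gives $\dist(U_k,U_l)\ge c|jp/q|_\T^2$. As $0<|j|<q$, we have $|j\alpha-jp/q|\le1/q\le|jp/q|_\T$, hence $|jp/q|_\T\ge\frac12|j\alpha|_\T$. Finally, $|j\alpha|_\T\ge ce^{-s|j|/4}$ because $\log q_{n+1}=o(q_n)$.
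\end{proof}

\begin{proof}[Proof of \eqref{decay}]
Let $E$ be the midpoint of $U_k$. On $U_k$ we have $L\ge0$ and, by (F1), $L''\le-c$. Hence $|U_k|^2\le CL(E)$, and it suffices to show that $L(E)\le Ce^{-4s|k|}$.

Since $|k|\le q/2$, we may assume that $\ell>2e^{-2sq}$. Then \eqref{chambers} gives $\sinh\ell(x)\ge c\sinh\ell>0$ for all real $x$. So the real matrix $M(x)$ is hyperbolic. Identify $\R^2$ with $\C$, and let $e^{i\theta(x)}$ be its expanding eigenvector, with $\theta\colon\R\to\R$ continuous. Then $\theta(x+1)=\theta(x)+\pi d$ for some $d\in\Z$.

By \eqref{covariance}, the lift of $A(x)$ sends $\theta(x)$ to $\theta(x+p/q)+\pi m$, where the integer $m$ is independent of $x$ by continuity. In $q$ steps the angle thus increases by $\pi(dp+mq)$. By (F3), $d\equiv-k$ mod $q$. In particular $|d|\ge|k|$.

The matrix $M(x)$ acts on $\C$ by $w\mapsto a(x)w+\zeta(x)\bar w$, where $\Re a=\frac12\tr M$ and
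$$
\zeta:=\tfrac12\big(M_{11}-M_{22}+i(M_{12}+M_{21})\big).
$$
The eigenvector equation gives $\Re\big(\zeta(x)e^{-2i\theta(x)}\big)=\pm\sinh\ell(x)\neq0$. Therefore $|\zeta|\ge c\sinh\ell$ on $\T$, and $\zeta$ has winding number $d$. But $\zeta$ is holomorphic in the strip. By Jensen's formula, $y\mapsto\int_0^1\log|\zeta(x+iy)|\,dx$ is convex, with slope $-2\pi d$ at $y=0$. With \eqref{key}, this yields
$$
c\,e^{2\pi s|d|}\sinh\ell\le\max_{|\Im z|\le s}|\zeta(z)|\le C\,\frac{\sinh\ell}{L(E)}.
$$
Hence $L(E)\le Ce^{-2\pi s|k|}$.
\end{proof}

\subsection{Proof of the Main Theorem}

We first prove uniform versions of items (3) and (2) for the periodic operators.

\begin{prop}\label{prop uniform}
For $E\in\Sigma_q\cap[-R,R]$ and $0<\varepsilon\le R$,
\begin{equation}\label{homog}
m_E(\varepsilon):=|(E-\varepsilon,E+\varepsilon)\setminus\Sigma_q|\le\varepsilon+C\varepsilon^2.
\end{equation}
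For each $1<\nu<2$, the densities $d\mu_n/dE$ are bounded in $L^\nu(-R,R)$, uniformly in $q$ and $n$.
\end{prop}

\begin{proof}
Among the gaps that meet $(E-\varepsilon,E+\varepsilon)$, choose one whose label has least modulus. It lies on one side of $E$, so it contributes at most $\varepsilon$ to $m_E(\varepsilon)$. Every other such gap $U_l$ satisfies $ce^{-s|l|}\le2\varepsilon$, by \eqref{separation}. By \eqref{decay}, these other gaps have total length at most $C\varepsilon^2$. This proves \eqref{homog}.

Let $B:=2+\max_\T|V|$, so that $\Sigma_q\subset[-B,B]$. On the upper half-plane, take the branch of $\log\big(-G_n(z)\sqrt{z^2-B^2}\big)$ that vanishes at infinity, where $\sqrt{z^2-B^2}\sim z$. Its imaginary part is bounded. The boundary value $\xi$ of this imaginary part is $0$ outside $[-B,B]$, and $\arg G_n-\pi/2$ inside. So $|\xi|\le\pi/2$, and $\xi=0$ almost everywhere on $\Sigma_q$ by (F2). The logarithm equals $\frac1\pi\int\xi(t)(t-z)^{-1}dt$. Hence, for $E\in[-R,R]$ in the interior of $\Sigma_q$,
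\begin{equation}\label{exp rep}
|G_n(E+i0)|\le C\exp\Big(\frac12\int_{(E-R,E+R)\setminus\Sigma_q}\frac{dt}{|t-E|}\Big).
\end{equation}

Let $d_k:=\dist(E,U_k)$. Let $\rho$ be the minimum of $R$ and of those $d_k$ that satisfy $d_k\le e^{-s|k|}$. A gap with $d_k<\rho$ must have $d_k>e^{-s|k|}$. So the range $|t-E|<\rho$ contributes at most $\sum_k|U_k|e^{s|k|}\le C$ to the integral in \eqref{exp rep}. By \eqref{homog} and an integration by parts, the remaining range contributes at most
$$
\frac{m_E(R)}R+\int_\rho^R\frac{m_E(\varepsilon)}{\varepsilon^2}\,d\varepsilon\le\log\frac1\rho+C.
$$
We conclude that
$$
|G_n(E+i0)|^\nu\le C\rho^{-\nu/2}\le C+C\sum_kd_k^{-\nu/2}\,\mathbf 1_{\{d_k\le e^{-s|k|}\}}.
$$
The integral of the right-hand side over $\Sigma_q\cap[-R,R]$ is at most $C+C_\nu\sum_{k\in\Z}e^{-(1-\nu/2)s|k|}$. By (F2), this bounds the densities.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
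Item (1) is Lemma \ref{lemma edge}. Let $q\to\infty$ along the convergents. Then $H_q\to\cH$ strongly, so the spectral measures of $e_n$ converge weakly. By Proposition \ref{prop uniform}, the spectral measure of $e_n$ for $\cH$ has a density in $L^\nu$ on $(-R,R)$. As the $e_n$ form a basis, item (2) holds for any $\varepsilon_0<R$.

Next, any limit $E$ of points $E_q\in\Sigma_q$ along a subsequence belongs to $\Sigma$. To see this, take a Floquet solution for $E_q$, and shift and normalize it so that $|u_0|=\sup_n|u_n|=1$. A further subsequence converges to a bounded nonzero solution at energy $E$, for a potential $V(x+n\alpha)$ with some phase $x$. By minimality of the rotation, the spectrum does not depend on the phase. So $E\in\Sigma$ by Schnol's lemma.

Now let $E\in\Sigma\cap(-R,R)$ and $0<\varepsilon\le R$. By strong convergence there are $E_q\in\Sigma_q$ with $E_q\to E$. The previous paragraph, Fatou's lemma and \eqref{homog} give
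$$
|\Sigma\cap(E-\varepsilon,E+\varepsilon)|\ge\limsup_{q\to\infty}|\Sigma_q\cap(E_q-\varepsilon,E_q+\varepsilon)|\ge\varepsilon-C\varepsilon^2.
$$
Item (3) follows if we also require $C\varepsilon_0<1/2$.
\end{proof}

\section{Concluding remarks}

The proofs of items (2) and (3) use the curve only through \eqref{growth}. For a Brjuno frequency and any analytic potential, they therefore apply near every real energy at which the transfer matrices grow subexponentially in a strip. This recovers, for these frequencies, the absolute continuity and the homogeneity of the subcritical spectrum, known from \cite{Aarc,Aac,LYZZ}.

The same bound \eqref{key} also shows that $L^2$ is Lipschitz near the edge, uniformly along the approximants. It would be interesting to know what replaces it when $g$ is not linearizable, and in particular whether singular spectrum can then accumulate at $E=0$.

\appendix

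\section{The conjugacy cannot be omitted}\label{app}

\begin{prop}\label{prop example}
There is an analytic function $f$ of zero mean such that $\psi_f$ has an analytic invariant graph with Brjuno rotation number, and such that, for any orbit on this graph, there are negative energies $E_j\in\Sigma$ with
$$
E_j\to0,\qquad |\Sigma\cap(\tfrac32E_j,\tfrac12E_j)|=o(|E_j|).
$$
\end{prop}

By \eqref{f g}, it suffices to construct $g$. As in the non-linearizable examples of \cite{Yoccoz}, $g$ will be almost parabolic at infinitely many scales.

\subsection{Construction of the circle map}

Let $g_*(x):=x+\frac1{10}\sin^2\pi x$, and let $\|\cdot\|_1$ be the supremum norm on $\{|\Im z|<1\}$. All the lifts below are within $1/10$ of $g_*$ in this norm. So they are diffeomorphisms with $1/2\le g'\le2$, and their derivatives of each order are uniformly bounded on $\R$.

Given a reduced fraction $p/q$, write $\delta_g:=g^q-p-\id$. We write $a\lesssim b$ if $a\le\exp(Cq^{2/3})\,b$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Periodic orbits are regarded as $\Z$-invariant subsets of $\R$. We say that $g$ is \textit{adapted} to $p/q$ if:
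\begin{itemize}
\item[(a)] $q^{-3}\le(g^n)'\le q^3$ for $|n|\le q$;
\item[(b)] $\delta_g\ge0$, and $\delta_g$ vanishes at some point $x_*$;
\item[(c)] there is an interval $J\ni x_*$ whose images $g^nJ$, $|n|\le q$, cover $\T$, and no other point of the orbit of $x_*$ is within $3q^{-1/4}$ of $J$.
\end{itemize}
By (a) and the chain rule, the derivatives of any fixed order of $g^n$, $|n|\le q$, are bounded by a power of $q$. Moreover, the identity
\begin{equation}\label{telescope}
\hat g^n-g^n=\sum_{j=0}^{n-1}\big(g^{n-1-j}\circ\hat g-g^{n-1-j}\circ g\big)\circ\hat g^j
\end{equation}
gives $|\hat g^n-g^n|\le q^4\|\hat g-g\|_1$ for $0\le n\le q$. So, for large $q$, every $\hat g$ with $\|\hat g-g\|_1\le3e^{-\sqrt q}$ satisfies (a) up to a factor $2$.

\begin{lemma}\label{lemma parabolic}
Let $g$ be adapted to $p/q$, with $q$ large. There is a map $\tilde g$ with $\|\tilde g-g\|_1\le\exp(-q^{2/3}/2)$, and a periodic orbit $O$ of $\tilde g$, such that $\delta_{\tilde g}\asymp\dist(\cdot,O)^2$.
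\end{lemma}

\begin{proof}
Take $x_*$ as the origin, and let $J_i$ be the $iq^{-1/4}$-neighborhood of $J$. Choose $\chi\ge0$, equal to $1$ on $J_1$ and supported in $J_2$, with $\chi^{(k)}=O_k(q^{k/4})$. For $\sigma\in[-1,1]^2$, let $U_\sigma$ be the periodization of $\chi(x)(\sigma_0+\sigma_1x+x^2)$. Let $u_\sigma$ be the Fourier series of $g'U_\sigma$ truncated at degree $\sqrt q$. The truncation error in $C^2$ is $O(q^{-\infty})$, that is, smaller than any power of $1/q$.

Put $\eta:=\exp(-q^{2/3})$ and $g_\sigma:=g+\eta u_\sigma$. Then $\|g_\sigma-g\|_1\le\eta e^{C\sqrt q}$. Composing the maps $g^{-n-1}\circ g_\sigma\circ g^n$ for $0\le n<q$, we obtain $g^{-q}\circ g_\sigma^q=\id+\eta w_\sigma$, where
$$
w_\sigma=\sum_{n=0}^{q-1}\frac{U_\sigma\circ g^n}{(g^n)'}+O(q^{-\infty})\quad\text{in }C^2.
$$
For $|x|\le q^{-4}$, the sum equals $\sigma_0+\sigma_1x+x^2$, by (a) and (c). Brouwer's theorem gives $\sigma=O(q^{-\infty})$ with $w_\sigma(0)=w_\sigma'(0)=0$. Then $w_\sigma\ge x^2/2$ for $|x|\le q^{-4}$, by Taylor's formula. The same holds on the rest of $J_1$, where $w_\sigma\ge x^2-O(q^{-\infty})$.

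Let $\tilde g:=g_\sigma$. By (a) and (b), $\delta_{\tilde g}(0)=0$ and $\delta_{\tilde g}\gtrsim x^2$ on $J_1$. Let $O$ be the orbit of $0$. The intervals $\tilde g^nJ_1$, $|n|\le q$, cover $\T$, and $\delta_{\tilde g}\circ\tilde g^n\asymp\delta_{\tilde g}$ on $J_1$ for these $n$. This gives the lower bound. The upper bound follows from Taylor's formula.
\end{proof}

Let $y_i$, $i\in\Z$, be the successive midpoints of the components of $\R\setminus O$. These components have length at least $q^{-4}/2$, since $\tilde g$ permutes them cyclically mod $1$. The next lemma is a form of Yoccoz's estimate for almost parabolic maps (see \cite{dFdM}).

\begin{lemma}\label{lemma passage}
Let $0<t\le e^{-\sqrt q}$ and $\|\hat g-\tilde g-t\|_1\le t/2$. Put $\Phi:=\hat g^q-p$, $\delta:=\Phi-\id$ and $I_i:=[y_i,\Phi y_i)$. Then $\delta\asymp t+\dist(\cdot,O)^2$. A point $x\in I_i$ reaches $I_{i+1}$ after $T\asymp t^{-1/2}$ iterates of $\Phi$, where $T$ takes at most two values on $I_i$, and
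$$
(\Phi^m)'(x)\asymp\delta(\Phi^mx)\asymp\big(1+\min(m,T-m)\big)^{-2},\qquad0\le m\le T.
$$
\end{lemma}

\begin{proof}
By \eqref{telescope}, $t/2\le\hat g^q-\tilde g^q\le3q^4t$. This gives the estimate for $\delta$, and shows that $\Phi y_i<y_{i+1}$. The claim on the values of $T$ follows from the monotonicity of $\Phi$. As $\Phi'\asymp1$, we have $\delta\asymp\delta(y)$ on $[y,\Phi y]$ for every $y$. So $\delta\asymp1$ on each $I_i$, and the number of steps between two points of an orbit is $\asymp\int dy/\delta(y)$. Take the point of $O$ in $(y_i,y_{i+1})$ as the origin. Then
$$
1+m\asymp\int_{-\infty}^{\Phi^mx}\frac{dy}{t+y^2},\qquad1+T-m\asymp\int_{\Phi^mx}^{\infty}\frac{dy}{t+y^2}.
$$
The sum of these integrals is $\pi t^{-1/2}$, and the smaller one is $\asymp\delta(\Phi^mx)^{-1/2}$.

The first $q$ images of $[y_i,y_{i+2}]$ under $\hat g$ cover $\T$ at most four times. So the variation of $\log\Phi'$ on this interval is bounded by an absolute constant. The intervals $[\Phi^jx,\Phi^{j+1}x)$, $j<T$, are disjoint subsets of it. Hence $\Phi^m$ has bounded distortion on $[x,\Phi x]$, and $(\Phi^m)'(x)\asymp\delta(\Phi^mx)/\delta(x)$.
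\end{proof}

We can now perform the inductive step. Choose $P/Q$ with $Pq-pQ=1$ and $\exp(q^{3/4})\le Q\le2\exp(q^{3/4})$. Note that the factors hidden in $\lesssim$ are $Q^{o(1)}$. By Lemma \ref{lemma passage}, the rotation number $\varrho(t)$ of $\tilde g+t$ satisfies $q\varrho(t)-p\asymp t^{1/2}$. So the largest $t$ with $\varrho(t)=P/Q$ satisfies $t\asymp Q^{-2}$. For this $t$, we check that $\hat g:=\tilde g+t$ is adapted to $P/Q$.

Property (b) follows from the maximality of $t$. Let $\hat O$ be a periodic orbit of $\hat g$. Since $Pq-pQ=1$, the map $\Phi$ sends each point of $\hat O$ to the next one. So the first $Q$ images under $\hat g$ of any interval $[x,\Phi x]$ have total length at most $2$. By bounded distortion, $(\hat g^n)'(x)\asymp\delta(\hat g^nx)/\delta(x)$ for $0\le n\le Q$, and (a) follows. For (c), take $x_-\in\hat O\cap I_0$ and $x_*:=\Phi x_-$. Let $y$ be the midpoint of $[x_-,x_*]$, and $J:=[y,\Phi y]$. The distance from $J$ to $\hat O\setminus\{x_*\}$ is $\gtrsim1$, and $J\cup\Phi^{-1}J\supset[x_-,x_*]$. This gives (c).

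To start the induction, take $\tilde g=g_*$, $p/q=0/1$ and $O=\Z$. Lemma \ref{lemma passage} then holds for small $t$, and the step above applies with any large $Q$. We obtain maps $g_j$ adapted to fractions $P_j/Q_j$, converging to an analytic map $g$ with $\|g-g_j\|_1\le4\exp(-Q_j^{2/3}/2)$. In particular, Lemma \ref{lemma passage} applies to $\hat g=g$ at every stage.

The rotation number $\alpha$ of $g$ satisfies $0<\alpha-P_j/Q_j<2/(Q_jQ_{j+1})$. So it is irrational, and each $P_j/Q_j$ is one of its convergents. The terms of \eqref{brjuno} with $Q_j\le q_n<Q_{j+1}$ add up to at most $4Q_j^{-1}\log Q_{j+1}=O(Q_j^{-1/4})$. Hence $\alpha$ is a Brjuno number.

\subsection{Proof of Proposition \ref{prop example}}

Fix a late stage $p/q,P/Q$ of the construction, and use Lemma \ref{lemma passage} with $\hat g=g$ and $t\asymp Q^{-2}$. Let
$$
Z:=\Big\{mq:\Phi^m\varphi_0\in\bigcup_iI_i\Big\},\qquad\tau_n:=1+\dist(n,Z).
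$$
A \textit{block} is the set of integers strictly between two consecutive points $a<b$ of $Z$. By Lemma \ref{lemma passage}, $b-a\asymp Q$, and the solution $h$ of Lemma \ref{lemma edge} satisfies $h_n/h_a\asymp\tau_n^{-2}$ on $[a,b]$.

Let $\cK$ be the direct sum of the inverses of the restrictions of $-\cH$ to the blocks, extended by zero on $Z$. With $r(n,m):=\sum_{n\le j<m}(h_jh_{j+1})^{-1}$, its kernel is
$$
\cK(n,m)=h_nh_m\frac{r(a,n)\,r(m,b)}{r(a,b)},\qquad a<n\le m<b.
$$
Since $h_a^2\,r(a,n)\asymp(n-a)^5$ and $h_a^2\,r(m,b)\asymp(b-m)^5$, we have
\begin{equation}\label{kernel}
0<\cK(n,m)\lesssim\frac{\min(\tau_n,\tau_m)^3}{\max(\tau_n,\tau_m)^2},
\end{equation}
and $\cK(n,m)\asymp Q$ in the middle third of the block. So the norm and the trace of each block of $\cK$ are both $\asymp Q^2$.

\smallskip
\textit{Step 1: there is $E\in\Sigma$ with $-E\asymp Q^{-2}$.} Let $u$ be a unit eigenvector of one block of $\cK$ for its largest eigenvalue $1/\lambda_1\asymp Q^2$. From $u=\lambda_1\cK u$ and \eqref{kernel} we get first $|u_n|\lesssim Q^{-1/2}$, and then $|u_{a+1}|+|u_{b-1}|\lesssim Q^{-5/2}$. Thus $\|(\cH+\lambda_1)u\|\lesssim Q^{-5/2}$, which proves the claim.

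\smallskip
\textit{Step 2: if $-\lambda\in\Sigma$ and $\lambda\asymp Q^{-2}$, then $\dist(1/\lambda,\operatorname{spec}\cK)\lesssim Q^{1/2}$.} Suppose that $w\in\ell^2(\Z)$ satisfies $\cH w=0$ off $Z$. On $[a,b]$, the ratio $w_n/h_n$ is an affine function of $r(a,n)$. Hence $|w_n|\lesssim(|w_a|+|w_b|)\tau_n^{-2}$, and \eqref{kernel} gives $|(\cK w)_n|\lesssim|w_a|+|w_b|$. If $a'$ is the point of $Z$ preceding $a$, then
$$
h_a(\cH w)_a=\frac{w_b/h_b-w_a/h_a}{r(a,b)}-\frac{w_a/h_a-w_{a'}/h_{a'}}{r(a',a)}.
$$
Therefore $\|\cK w\|\lesssim Q^{1/2}\|w\|$ and $\|\cH w\|\lesssim Q^{-5}\|w\|$.

Let $u$ run through a sequence of real unit vectors with $(\cH+\lambda)u\to0$. The bounds above apply to $w:=u+\cK\cH u=(1-\lambda\cK)u+o(1)$, and
$$
\|w\|^2=-\lambda^{-1}(\cH w,u)-\lambda(\cK w,u)+o(1)\lesssim Q^{-3/2}\|w\|+o(1).
$$
So $\limsup\|(1-\lambda\cK)u\|\lesssim Q^{-3/2}$, which proves the claim.

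\smallskip
\textit{Step 3: the blocks almost repeat.} Say that two blocks have the same type if they have the same length and their orbit segments start in the same interval $I_i$ mod $1$. There are at most $2q$ types. Index two blocks of the same type by the same integers, and rescale their solutions $h$ and $h'$ so that they agree at the middle. Rescaling does not affect $\cK$.

By Lemma \ref{lemma passage}, $h'_n\asymp h_n$, and the two orbit segments are at distance $\lesssim\tau_n^{-2}$ at time $n$. Summing the differences of $\log g'$ from the middle gives $|\log(h_n'/h_n)|\lesssim1/\tau_n$, and hence $|h_n'/h_n-1|\lesssim1/\tau_n$. So the two values of each factor of $\cK(n,m)$ have relative difference $\lesssim1/\min(\tau_n,\tau_m)$. By \eqref{kernel}, the two blocks of $\cK$ differ by $\lesssim1$ in each entry, and thus by $\lesssim Q$ in norm.

\smallskip
To conclude, choose one block of each type, and let $E$ be given by Step 1. If $-\lambda\in\Sigma\cap(\frac32E,\frac12E)$, then by Steps 2 and 3, $1/\lambda$ is at distance $\lesssim Q$ from an eigenvalue $\asymp Q^2$ of one of the chosen blocks. By the trace bound, the number of such eigenvalues is $\lesssim1$. Therefore
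$$
|\Sigma\cap(\tfrac32E,\tfrac12E)|\lesssim Q\cdot Q^{-4}=Q^{-1+o(1)}|E|.
$$
Letting the stage tend to infinity proves Proposition \ref{prop example}. \qed

\end{document}
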